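\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\x}{\mathbf x}
\newcommand{\ug}{\mathbf u}
\newcommand{\Ng}{\mathbf N}
\newcommand{\opt}{\mathbf O}
\newcommand{\rmax}{r_{\max}}
\newcommand{\md}{\mathrm d}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Adaptation to several hosts beyond persistence:\\ bistability with four hosts, arbitrary dynamics with many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behaviour of a phenotypically structured population that lives on $H$ hosts connected by uniform migration. Fitness is quadratic, competition is logistic within each host, and the hosts differ only by their phenotypic optima. A principal eigenvalue is known to decide whether such a population persists. We show that, with two traits or more, a persisting population can follow essentially any finite-dimensional dynamics. Every vector field on a ball is, up to an arbitrarily small $C^1$ error, the restriction of the model to a manifold of positive densities, and this manifold is attracting when the field points inward. In particular, any number of stable stationary states and stable cycles can coexist with a strange attractor, for an open set of parameters. Four hosts are enough for the uniqueness of the stationary state to fail: a generalist state and a state made of three specialists can both be stable. The proofs combine an explicit triangle of hosts that supports four phenotypes, a planar construction that generates every Lotka--Volterra matrix from copies of this triangle, two-sided estimates of the mutational flux between fitness peaks, and invariant manifolds.
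\end{abstract}

\section{Introduction}

In \cite{AHPR}, Alfaro, Hamel, Patout and Roques extended the two-patch model of \cite{HLR} to a pathogen population exposed to $H\ge2$ types of hosts. The density $u_i(t,\x)$ of the phenotype $\x\in\R^n$ in host $i$ solves
\begin{equation}\label{sys}
\partial_tu_i=\frac{\mu^2}{2}\Delta u_i+\Big(\rmax-\frac\alpha2\|\x-\opt_i\|^2-N_i(\ug)\Big)u_i+\delta\Big(\sum_{k\ne i}\frac{u_k}{H-1}-u_i\Big),\quad 1\le i\le H,
\end{equation}
where $N_i(\ug):=\int_{\R^n}u_i\,\md\x$ is the population size in host $i$. The mutational parameter $\mu>0$, the intensity of selection $\alpha>0$, the maximal fitness $\rmax$ and the migration rate $\delta>0$ are common to all hosts. A host is thus entirely described by its optimum $\opt_i\in\R^n$.

It is proved in \cite{AHPR} that the population persists when the principal eigenvalue $\lambda_H$ of the linearisation at $0$ is negative, and the dependence of $\lambda_H$ on the optima is analysed there. For the management of a host mixture, one also needs to know what a persisting pathogen population becomes. Does it reach an equilibrium, and is this equilibrium determined by the mixture?

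With one host the answer is positive, because the phenotype distribution is a normalised solution of a linear equation \cite{AV}. With two hosts, the equilibria are described for small mutations in \cite{Mir17}, and convergence of the population size is conjectured in \cite{HLR} for symmetric data. For $H\ge3$, it is shown in \cite{AHPR} that stationary states, if they exist, need not be multiples of the principal eigenvector. Their number and their stability are not determined there. The system has no comparison principle, and the same difficulty is pointed out in \cite{LMM} for populations structured by a trait and a continuous space variable.

Some complexity is known in neighbouring models. Specialist and generalist equilibria can be simultaneously stable in the two-habitat quantitative genetic model of Ronce and Kirkpatrick \cite{RK}. When the sensitivity to competition depends on the trait, the unique equilibrium of a mutation--selection equation can be unstable, as shown by Coville and Girardin \cite{CG}. Lou and Xin \cite{LX} obtained Hopf bifurcations in that setting, by a reduction to three fitness peaks coupled by tunnelling. Theirs is the closest work to ours in method. The realisation of arbitrary vector fields goes back to Smale \cite{Sma} for competitive systems, and it was developed by Pol\'a\v{c}ik \cite{Pol} for parabolic equations. Vakulenko \cite{Vak} introduced a version based on fast variables and attracting manifolds, whose general scheme we follow; see also \cite{KV} for Lotka--Volterra systems. These constructions rely on coefficients that can be chosen freely. System \eqref{sys} contains no free function and no free interaction matrix: its linear part is self-adjoint, each fitness is concave, and competition ignores the phenotype.

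In this work, we prove that \eqref{sys} nevertheless realises all finite-dimensional dynamics, as soon as $n\ge2$. The main results are stated in Section~\ref{s:main}. Section~\ref{s:geo} explains how the positions of the optima produce competition matrices, and Section~\ref{s:mut} how rare mutations turn these matrices into dynamics. The scope of the results is discussed in Section~\ref{s:disc}, and the proofs are given in Section~\ref{s:proofs}.

\section{Bistability and arbitrary dynamics}\label{s:main}

Throughout the paper, $n\ge2$. We work in $X:=(L^1(\R^n)\cap L^2(\R^n))^H$, with nonnegative cone $X_+$, and we write $\Ng:=(N_1,\dots,N_H)$. The nonlinearity is a bounded quadratic map of $X$, so \eqref{sys} defines a local semiflow on $X$. Each solution solves a linear cooperative system, in which the $N_i$ are continuous coefficients. Hence the solutions issued from $X_+\setminus\{0\}$ are global, and they are positive and classical for $t>0$. They include those of \cite{AHPR}.

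\subsection{Four hosts}

\begin{theorem}[Bistability]\label{th:four}
Let $n\ge2$, $H\ge4$, $\alpha>0$, $\mu>0$ and $\eta>0$. There is a non-empty open set of parameters $(\delta,\rmax,\opt_1,\dots,\opt_H)$ for which \eqref{sys} has two distinct positive stationary states, both locally exponentially stable in $X$. In the first one, a fraction at least $1-\eta$ of the population lies within distance $\eta\|\opt_1-\opt_2\|$ of $\mathbf M:=(\opt_1+\opt_2+\opt_3)/3$. In the second one, the same holds with $\mathbf M$ replaced by the set of the three points $(\mathbf M+\opt_i)/2$, $1\le i\le3$.
\end{theorem}

\subsection{Many hosts}

Let $B$ be the closed unit ball of $\R^d$, where $d\ge1$ is arbitrary and unrelated to $n$.

\begin{theorem}[Arbitrary dynamics]\label{th:main}
Let $n\ge2$, $\alpha>0$, $\mu>0$, $f\in C^1(B,\R^d)$ and $\eta>0$. There are $H\ge2$ and a non-empty open set of parameters $(\delta,\rmax,\opt_1,\dots,\opt_H)$ for each of which $\lambda_H<0$ and the following holds. There are a $C^1$ embedding $J:B\to X$, a constant $\varkappa>0$ and a vector field $\tilde f$ with $\|\tilde f-f\|_{C^1(B)}<\eta$ such that:
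\begin{enumerate}
\item[(i)] $J(B)$ consists of positive functions, and $\Ng\circ J:B\to\R^H$ is an embedding too;
\item[(ii)] if $\xi$ solves $\xi'=\tilde f(\xi)$ in $B$, then $t\mapsto J(\xi(\varkappa t))$ solves \eqref{sys};
\item[(iii)] if $f$ points strictly inward on $\partial B$, there are $C>0$ and a neighbourhood of $J(B)$ in $X$ such that each solution $\ug$ starting in it satisfies
$$\|\ug(t)-J(\xi(\varkappa t))\|_X\le Ce^{-\varkappa t}\dist(\ug(0),J(B))\quad\text{for all }t\ge1/\varkappa,$$
for some trajectory $\xi:[1,+\infty)\to B$ of $\tilde f$.
\end{enumerate}
\end{theorem}

By (i), the prescribed dynamics can be read on the population sizes alone.

\begin{corollary}[Multistability, cycles and chaos]
Let $n\ge2$ and $k\ge1$. For some $H$ and a non-empty open set of parameters, \eqref{sys} has simultaneously $k$ asymptotically stable positive stationary states, $k$ orbitally asymptotically stable non-constant positive periodic solutions, and an attractor on which the flow has positive topological entropy.
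\end{corollary}

\begin{proof}
Take an inward field on the ball of $\R^4$ with $k$ hyperbolic sinks, $k$ hyperbolic attracting cycles and a suspended solenoid. Hyperbolic attractors persist under $C^1$ perturbations \cite[Chapters 17--18]{KH}. By (iii), their images under $J$ are attractors of \eqref{sys}.
\end{proof}

\section{Effect of the positions of the optima on competition}\label{s:geo}

Replacing $\ug$ by $\tau\ell^{-n}\ug(\tau t,\x/\ell)$ changes $(\alpha,\mu^2,\delta,\rmax,\opt_i)$ into $(\tau\alpha/\ell^2,\tau\ell^2\mu^2,\tau\delta,\tau\rmax,\ell\opt_i)$. We may therefore take $\alpha=2$ and choose $\mu$ as small as we wish. With $\gamma:=\delta/(H-1)$ and $c_0:=H\gamma-\rmax$, the linear part of \eqref{sys} is $-\A$, where
$$\A=-\frac{\mu^2}2\Delta+\V(\x),\qquad \V(\x):=\diag\big(c_0+\|\x-\opt_i\|^2\big)-\gamma\,\mathbf 1\mathbf 1^T,\qquad\mathbf 1:=(1,\dots,1)^T.$$
We shall take $c_0$ close to $5$.

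\subsection{Balanced configurations}

Identify $\R^2\times\{0\}^{n-2}$ with $\mathbb C$, and let $[\opt]$ be the Dirac mass at $\opt$. A \emph{configuration} is a finite sum $\nu=\sum\nu_i[\opt_i]$ with $\nu_i>0$ and $\opt_i\in\mathbb C$. Set
$$K(\x):=\frac1{5+\|\x\|^2},\qquad R:=K*\nu,$$
and let $V(\x)$ be the unique number smaller than $5+\min_i\|\x-\opt_i\|^2$ such that
\begin{equation}\label{defV}
\int\frac{\md\nu(\opt)}{5+\|\x-\opt\|^2-V(\x)}=1 .
\end{equation}
If $\nu=\gamma\sum[\opt_i]$ and $c_0=5$, then $V(\x)$ is the lowest eigenvalue of $\V(\x)$, so $-V(\x)$ is the growth rate of a rare clone with phenotype $\x$. Note that $V$ has the sign of $1-R$.

We call $\nu$ \emph{balanced} if $\max R=1$ and all the global maxima of $R$ are nondegenerate. These maxima $\x_k$, the \emph{peaks}, lie in $\mathbb C$ and are nondegenerate zeros of $V\ge0$. We let $d_V(\x,\x')$ be the infimum of $\int\sqrt{2V}\,\md s$ over the paths from $\x$ to $\x'$. With $K_k:=K(\cdot-\x_k)$, the \emph{competition matrix} is
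$$M_{kl}:=\frac{\int K_k^2K_l\,\md\nu}{\int K_k^2\,\md\nu}.$$
Here $K_l$ measures how much the phenotype $\x_l$ crowds each host, and $K_k^2$ how much the phenotype $\x_k$ suffers from this crowding.

\subsection{The reference triangle}

Let $\omega:=e^{2i\pi/3}$. Our building block is a set of three hosts with four peaks.

\begin{proposition}[Three hosts, four peaks]\label{p:tri}
The configuration $\nu_\triangle:=3([2]+[2\omega]+[2\omega^2])$ is balanced. Its peaks are the \emph{generalist} $0$ and the three \emph{specialists} $1,\omega,\omega^2$. Moreover:
\begin{enumerate}
\item[(i)] the derivative of the four values $R(\x_k)$ with respect to the common weight and the moduli of the three optima is invertible;
\item[(ii)] with $d_0:=d_V(0,1)$, the $d_V$-distance between two specialists exceeds $7d_0/8$;
\item[(iii)] the block $M_\triangle$ of $M$ indexed by the specialists is symmetric, with least eigenvalue $1/24$.
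\end{enumerate}
\end{proposition}

\subsection{Several triangles}

Consider a balanced configuration whose peaks form $m$ groups, each made of one generalist and three specialists. The subscripts $g$ and $s$ denote the corresponding blocks of $M$. We give $(\R^3)^m$ the norm $\max_j\|y_j\|$. The configuration is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\nu=\gamma\sum_{i=1}^H[\opt_i]$, with repetitions allowed; the derivative of $(R(\x_k))_k\in\R^{4m}$ with respect to $(\gamma,\opt_1,\dots,\opt_H)$ is onto; and the $4m$ vectors $(K_k(\opt_i))_{1\le i\le H}$ are linearly independent;
\item[(A2)] for some $\vartheta>0$, the $d_V$-distance is larger than $20\vartheta$ between any two peaks, larger than $40\vartheta$ between peaks of different groups, and smaller than $24\vartheta$ between a generalist and the specialists of its group;
\item[(A3)] $M_{ss}-\diag(M_\triangle,\dots,M_\triangle)$ has operator norm less than $1/48$.
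\end{enumerate}
Once the specialists have adjusted their abundances, the generalists interact through the $m\times m$ matrix
$$S(\nu):=M_{gg}-M_{gs}M_{ss}^{-1}M_{sg}.$$
This matrix vanishes when there are only $3m$ hosts. It is therefore created by additional hosts, which act as sinks and carry no peak.

\begin{proposition}[A remote sink creates a positive feedback]\label{p:neg}
For each $H\ge4$, there are admissible configurations with $H$ hosts and $m=1$ such that $S(\nu)<0$ and $M_{ss}^{-1}M_{sg}$ has positive entries. Their first three optima and their peaks can be taken arbitrarily close to those of $\nu_\triangle$.
\end{proposition}

\begin{proposition}[The plane generates all matrices]\label{p:all}
Let $\mathcal M$ be a set of real square matrices, of all sizes, that contains $S(\nu)$ for every admissible $\nu$. Assume that $\mathcal M$ is closed under limits, under multiplication by positive numbers, and under the operation
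\begin{equation}\label{schur}
\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}\mapsto A_{11}-A_{12}A_{22}^{-1}A_{21}\quad\text{when $A_{22}+A_{22}^T$ is positive definite.}
\end{equation}
Then $\mathcal M$ contains every real square matrix.
\end{proposition}

\section{Effect of rare mutations}\label{s:mut}

Lotka--Volterra systems would not be enough for our purpose, since they have at most one isolated positive equilibrium. Mutations supply what is missing. The specialists feed the generalist of their group at an exponentially small rate, and this flux matters when the generalist is rare enough. We are led to the systems with immigration
\begin{equation}\label{LV}
z_j'=z_j\big(\rho_j-(Az)_j\big)+\kappa_j,\qquad1\le j\le m.
\end{equation}

A \emph{trap} for a $C^1$ field $f$ is a compact set $\Omega=\{g_1\le0,\dots,g_r\le0\}$ with non-empty interior, where the $g_i$ are smooth and $f\cdot\nabla g_i<0$ on $\Omega\cap\{g_i=0\}$. It is then a trap for all fields $\tilde f$ close to $f$. The union $\mathcal I(\tilde f)$ of the entire orbits of $\tilde f$ in $\Omega$ stays at a uniformly positive distance from $\partial\Omega$.

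A semiflow \emph{carries} $(\Omega,\tilde f)$ if there are a $C^1$ embedding $J$ of a neighbourhood of $\Omega$, constants $\varkappa,C>0$ and an open set $\mathcal U\supset J(\operatorname{int}\Omega)$ with two properties. First, $J(\xi(\varkappa t))$ is a solution for every trajectory $\xi$ of $\tilde f$ in $\Omega$. Second, every solution $\ug$ starting in $\mathcal U$ satisfies, for one such trajectory,
\begin{equation}\label{phase}
\|\ug(t)-J(\xi(\varkappa t))\|\le Ce^{-\varkappa t}\dist(\ug(0),J(\Omega))\quad\text{for all }t\ge0 .
\end{equation}

The pair $(\Omega,f)$ is \emph{realisable} if, for every $\eta>0$, there are $H$, $\mu$ and a non-empty open set of parameters $(\delta,\rmax,\opt_1,\dots,\opt_H)$ for each of which $\lambda_H<0$ and \eqref{sys} carries some $(\Omega,\tilde f)$, with
$$\|\tilde f-f\|_{C^1(\Omega)}<\eta,\qquad J(\mathcal I(\tilde f))\subset X_+\setminus\{0\},\qquad\Ng\circ J\text{ an embedding}.$$
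This property is preserved by $C^1$ limits of $f$ and by smooth changes of variables. Finally, a matrix $A$ is \emph{realisable} if \eqref{LV} is realisable on each of its traps $\Omega\subset(0,+\infty)^m$, for all $\rho\in\R^m$ and $\kappa\in[0,+\infty)^m$.

\begin{proposition}[Dynamics of the generalists]\label{p:red}
If $\nu$ is admissible, then $S(\nu)$ is realisable.
\end{proposition}

\begin{proposition}[Elimination of abundant generalists]\label{p:closed}
The set of realisable matrices has the three closure properties of Proposition~\ref{p:all}. Consequently, every real square matrix is realisable.
\end{proposition}

\section{Discussion}\label{s:disc}

The sign of $\lambda_H$ tells whether a host mixture can be invaded. Our results show that no comparably simple description exists for what follows the invasion. With four hosts, the outcome can already depend on the composition of the inoculum. With many hosts, the population sizes can fluctuate forever, periodically or chaotically, although the environment is constant and the hosts do not evolve. In particular, \eqref{sys} has no strict Lyapunov functional in general.

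The mechanism is the mismatch between the crowding $K_l$ that a phenotype causes and its sensitivity $K_k^2$ to crowding. For the reference triangle, a generalist population crowds a remote coplanar sink less than the equivalent mixture of specialists does, but it is more sensitive to that crowding. Each of the two states thus favours itself. As in \cite{AHPR}, pleiotropy plays a role, since the triangle needs two traits.

The results have limits. They are proved near the persistence threshold, where the population sizes are small, and the open sets of parameters that we obtain are very thin. We do not estimate $H$ in Theorem~\ref{th:main}. The attraction is local, so other attractors may be present. The cases $n=1$ and $H\le3$ are not covered, and it would be interesting to know whether three hosts can have several stable states.

\section{Proofs of the main results}\label{s:proofs}

The geometric results are proved in Sections~\ref{ss:tri} and~\ref{ss:geo}. Sections~\ref{ss:slow} and~\ref{ss:semi} contain the analytic tools, which are applied in Sections~\ref{ss:red} and~\ref{ss:end}.

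\subsection{Proof of Proposition~\ref{p:tri}}\label{ss:tri}

Moving away from $\mathbb C$ adds the squared distance to $V$, so we can work in $\mathbb C$. Let $\x=re^{i\theta}$. The three numbers $D-4r\cos(\theta-2\pi j/3)$ have product $D^3-12r^2D-16r^3\cos3\theta$, and their second symmetric function is $3D^2-12r^2$. Taking $D=9+r^2-V$ in \eqref{defV}, we find that $t=r^2-V>-9$ is the largest root of
$$F(t):=t(9+t)^2-12r^2(6+t)-16r^3\cos3\theta .$$
Likewise, $1-R$ is a positive smooth multiple of
$$P:=F(r^2)=r^2\big[(1-r)^2(r^2+2r+9)+32\,r\sin^2(3\theta/2)\big].$$
Thus $\nu_\triangle$ is balanced, with the announced peaks.

At the three optima, $K_k$ takes the values $(1,1,1)/9$ for the generalist, and the permutations of $(2,1,1)/12$ for the specialists. So $M_\triangle$ has diagonal entries $10/72$ and off-diagonal entries $7/72$, which gives (iii). The derivatives in (i) are $(1,1,1,1)/3$ and the three vectors obtained from $-(4/27,1/6,5/48,5/48)$ by permuting the last three entries. They are independent because $1/6\ne5/48$ and $4/9\ne3/8$.

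We prove (ii) with $\min(V,1)$ in place of $V$, which will be useful later. We have $F'(t)=3(t+9)(t+3)-12r^2\le108\max(1,r)^4$ on $[-9,r^2]$. If $r\le1$, then $F(0)\le0$ and $F'\ge69$ on $[0,r^2]$. Hence
$$V\ge\frac{P}{108\max(1,r)^4}\ \text{ in }\mathbb C,\qquad V\le\frac P{69}<1\ \text{ for }r\le1 .$$
For fixed $r$, $V$ is minimal at $\theta=0$. Therefore, with or without truncation,
$$d_0=\int_0^1\sqrt{2V(r)}\,\md r\le\sqrt{24/69}\int_0^1r(1-r)\,\md r<0.1 .$$
Consider a path from $1$ to the boundary of the sector $\{|\theta|<\pi/3\}$. If it reaches $r=2/5$, its length is at least $6^{-1/2}\int_{2/5}^1r(1-r)\,\md r=0.108/\sqrt6>0.044$. Otherwise, its length is at least $\big(\frac{64}{108}(2/5)^5\big)^{1/2}\int_0^{\pi/3}\sin(3\theta/2)\,\md\theta>0.05$. A path between two specialists contains two such pieces, so the distance is at least $0.088>7d_0/8$. \qed

\subsection{Proofs of Propositions~\ref{p:neg} and~\ref{p:all}}\label{ss:geo}

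\paragraph{Balancing.} Fix distinct points $T_1,\dots,T_m\in\mathbb C$ and let $L$ be large. Put a copy of $\nu_\triangle$ at each point $LT_j$. Near one copy, the others perturb $R$ by $O(L^{-2})$, together with its derivatives. By Proposition~\ref{p:tri}(i) and the implicit function theorem, a change of order $L^{-2}$ in the weight and the three radii of each triangle gives a balanced configuration $\nu^L$. It has $4m$ peaks, each within $O(L^{-2})$ of its unperturbed position. For fixed $L$, we can add any atoms of small total weight $t$, and restore the balance by a further change of order $t$.

These configurations satisfy (A2) and (A3) when $L$ is large and $t$ is small. This is clear for (A3). For (A2), equation \eqref{defV} shows that $\min(V,1)$, translated by $LT_j$, converges locally uniformly to the same function for $\nu_\triangle$. The limit is bounded away from $0$ outside any neighbourhood of the four peaks. The lower bounds of Section~\ref{ss:tri} thus pass to the limit, the distances between groups tend to infinity, and the distance from a generalist to its specialists tends to $d_0$. We can take $\vartheta=d_0/23$.

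\paragraph{A formula for $S$.} Let $g_j$ be the generalist of the group $j$. The matrices formed by the values of the $K_s$, or of the $K_s^2$, at the $3m$ vertices are close to invertible block-diagonal matrices. So there are unique functions
$$a_j\in81K_{g_j}^2+\operatorname{span}(K_s^2),\qquad b_j\in9K_{g_j}+\operatorname{span}(K_s)$$
that vanish at all vertices, where $s$ runs over all specialists. Row and column operations give
\begin{equation}\label{formS}
729\Big(\int K_{g_j}^2\md\nu\Big)S_{jl}=\int a_jb_l\,\md\nu-\sum_{s,s'}\Big(\int a_jK_s\,\md\nu\Big)Q_{ss'}\Big(\int K_{s'}^2b_l\,\md\nu\Big),
\end{equation}
where $Q$ is the inverse of the matrix $(\int K_s^2K_{s'}\md\nu)$ and is bounded. The vertices do not contribute to the integrals on the right, and $\int K_{g_j}^2\md\nu$ is close to $1/9$.

For $y\in\mathbb C$, set
$$\tilde a:=1-24\sum_{j=0}^2K(y-\omega^j)^2,\quad\tilde b:=1-3\sum_{j=0}^2K(y-\omega^j),\quad a:=81K^2-1+\tilde a,\quad b:=9K-1+\tilde b .$$
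Let $C_{jl}:=|T_j-T_l|^{-4}$. We claim that, for $\nu^L$, for bounded $y$ and for $j\ne l$,
\begin{equation}\label{far}
\begin{aligned}
a_l(LT_l+y)&=a(y)+O(L^{-2}),&\quad a_l(LT_j+y)&=9L^{-4}C_{jl}\,\tilde a(y)+O(L^{-5}),\\
b_l(LT_l+y)&=b(y)+O(L^{-2}),& b_l(LT_j+y)&=-9L^{-4}C_{jl}\,\tilde b(y)+O(L^{-5}).
\end{aligned}
\end{equation}
Write $b_l=\sum c_kK_k$. The coefficients are $(9,-3,-3,-3)+O(L^{-2})$ on the group $l$, and the largest modulus $\bar c$ of the other ones is $O(L^{-2})$. Since $R(\x_k)=1$,
\begin{equation}\label{mass}
\sum_kc_k=\int b_l\,\md\nu ,
\end{equation}
and this is $0$ for $\nu^L$. The coefficients of the group $l$ thus have sum $O(\bar c)$, and their first moment about $LT_l$ is $O(L^{-2})$. By Taylor's formula, the contribution of this group at $LT_j+y$ is
$$-\tfrac94\Delta_{\mathbb C}K(LT_j-LT_l)+O(\bar cL^{-2}+L^{-5})=-9L^{-4}C_{jl}+O(\bar cL^{-2}+L^{-5}).$$
The groups other than $j$ and $l$ contribute $O(\bar cL^{-2})$. Since $b_l$ vanishes at the vertices of each triangle $j\ne l$, we get first $\bar c=O(L^{-4})$, and then $c_s=27L^{-4}C_{jl}+O(L^{-5})$ on the group $j$. This proves \eqref{far} for $b_l$. For $a_l$, the group $l$ contributes $(81-72)L^{-4}C_{jl}+O(L^{-5})$ at $LT_j+y$, and we conclude in the same way.

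\begin{proof}[Proof of Proposition~\ref{p:neg}]
Take one triangle at the origin, and $H-3$ further atoms with the same weight $\gamma$ at points $LT_4,\dots,LT_H$, where the $T_i$ are distinct and non-zero. Near these atoms $R\le3/5+o(1)$, so they carry no peak. The balancing and the verification of (A2) and (A3) are as above. Let $\Sigma$ be the sum of the four coefficients of $b_1$. The same expansions give
$$a_1(LT_i)=9|LT_i|^{-4}+O(L^{-5}),\qquad b_1(LT_i)=-9|LT_i|^{-4}+O(|\Sigma|L^{-2}+L^{-5}).$$
By \eqref{mass}, $\Sigma=\gamma\sum_ib_1(LT_i)$, whence $\Sigma=O(L^{-4})$. The first term on the right of \eqref{formS} is then equivalent to $-243\sum_i|LT_i|^{-8}$, and the second one is $O(L^{-14})$. So $S<0$ for large $L$. In particular $M$ is invertible, which gives the linear independence in (A1). The rest of (A1) follows from Proposition~\ref{p:tri}(i). Lastly, $M_{ss}^{-1}M_{sg}\to\mathbf 1/3$.
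\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:all}]
\emph{Step 1: sinks near the triangles.} Let $\mathcal C$ be the cone of the pairs
$$(p,q)=\Big(-\int a\tilde b\,\md\sigma,\ \int\tilde ab\,\md\sigma\Big),$$
where $\sigma\ge0$ is finitely supported in $\mathbb C$ and $\int ab\,\md\sigma=0$. We show that $\mathcal M$ contains every matrix of the form
\begin{equation}\label{pq}
A_{jl}=(p_j+q_l)\,C_{jl}\ \ (j\ne l),\qquad A_{jj}\in\R\text{ arbitrary},\qquad(p_j,q_j)\in\mathcal C .
\end{equation}
Let $\sigma_j$ be a measure associated with $(p_j,q_j)$, translated by $LT_j$. We check in Step 2 that $ab$ takes both signs. So we can add to $\sigma_j$ an atom of weight $O(L^{-2})$, at a bounded distance from $LT_j$, in such a way that $\int a_jb_j\,\md\sigma_j=9L^{-4}A_{jj}$. With $\sigma:=\sum\sigma_j$, \eqref{far} gives $\int a_jb_l\,\md\sigma=9L^{-4}A_{jl}+O(L^{-5})$ for all $j,l$. Let $\nu$ be the rebalanced configuration $\nu^L+t\sigma$. The last term of \eqref{formS} is $O(t^2)$, so $9L^4t^{-1}S(\nu)\to A$ as $t\to0$ and then $L\to+\infty$.

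It remains to obtain (A1) by an arbitrarily small change of $\nu$. The functions $K_k$ on $\mathbb C$ are linearly independent, as the Fourier transform shows. So are their gradients, since the $K_k$ vanish at infinity. Both properties then hold on some finite set $Z$. Add atoms of very small weight on $Z$, and rebalance. The derivative of $(R(\x_k))_k$ with respect to the positions of these atoms is onto. We can thus replace all the weights by sufficiently close rational numbers, and rebalance by moving these atoms only. If $1/\gamma$ is a common denominator, repeating the atoms gives (A1).

\smallskip
\emph{Step 2: the product $pq$ takes all real values on $\mathcal C$.} A direct computation gives
$$b(y)=9\,\big(36-|y|^2-|y|^4-2\operatorname{Re}y^3\big)\,K(y)\prod_{j=0}^2K(y-\omega^j),$$
and the following values.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$y$&$5+|y|^2$&$5+|y-\omega^j|^2$&$b$&$\tilde b$&$a$&$\tilde a/a$\\\hline
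$-3$&$14$&$21,\,12,\,12$&$0$&$5/14$&$5/196$&$24$\\
$2+i\sqrt3$&$12$&$9,\,12,\,18$&$0$&$1/4$&$11/432$&$200/11$
\end{tabular}
\end{center}
The radial derivative of $b$ is non-zero at both points, so $b$ and $ab$ change sign there. Take $y$ close to the first point and $y'$ close to the second one, with $b(y)b(y')<0$, and let $\sigma:=[y]/|ab|(y)+[y']/|ab|(y')$. Then $\int ab\,\md\sigma=0$ and $p<0$, while $q$ is close to $\pm(24-200/11)$, with the sign of $b(y)$. Since $\mathcal C$ is a cone, the claim follows.

\smallskip
\emph{Step 3: any symmetric matrix can be added to \eqref{pq}.} For $T\notin\{T_1,\dots,T_m\}$, let $c(T):=(|T-T_j|^{-4})_j\in\R^m$. The matrices $c(T)c(T)^T$ span the symmetric matrices. Indeed, let $D$ be symmetric and orthogonal to all of them. Then the rational function
$$\sum_{j,l}\frac{D_{jl}}{(\zeta-T_j)^2(\zeta-T_l)^2(\zeta'-\overline{T_j})^2(\zeta'-\overline{T_l})^2}$$
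vanishes for $\zeta'=\bar\zeta$, hence identically. For $j\neq l$, multiplying by $(\zeta-T_j)^2(\zeta'-\overline{T_l})^2$ and letting $(\zeta,\zeta')\to(T_j,\overline{T_l})$ gives $D_{jl}=0$. The remaining poles then give $D_{jj}=0$.

By Step 2, any symmetric matrix can thus be written as $-\sum_hp_h'q_h'\,c(T_h')c(T_h')^T$, with distinct new points $T_h'$ and $(p_h',q_h')\in\mathcal C$. Enlarge \eqref{pq} by these points, with the pairs $\Lambda(p_h',q_h')$ and diagonal entries $\Lambda^2$. The new diagonal block is $\Lambda^2I+O(\Lambda)$. Apply \eqref{schur} and let $\Lambda\to+\infty$. The limit is $A-\sum_hp_h'q_h'\,c(T_h')c(T_h')^T$.

\smallskip
\emph{Step 4: conclusion.} Let $D$ be any $d\times d$ matrix. In \eqref{pq}, take $d$ points with $(p,q)=0$, followed by $d$ pairs of points. In each pair, one point has $(p,q)=0$ and the other one has $pq<0$. The antisymmetric part $E$ of the last $2d\times2d$ block has entries $\frac12[(p_j-q_j)-(p_l-q_l)]C_{jl}$. It is invertible if the two points of each pair are close enough. By Step 3, for any symmetric $\Sigma$ and any $2d\times d$ matrix $P$, the set $\mathcal M$ contains matrices
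$$\begin{pmatrix}\Lambda^2\Sigma&\Lambda P^T+O(1)\\\Lambda P+O(1)&I+E\end{pmatrix}.$$
Applying \eqref{schur}, dividing by $\Lambda^2$ and letting $\Lambda\to+\infty$, we get $\Sigma-P^T(I+E)^{-1}P\in\mathcal M$. The antisymmetric part of this matrix is $P^TE(I-E^2)^{-1}P$, and $E(I-E^2)^{-1}$ is a symplectic form on $\R^{2d}$. Let $D_a$ be the antisymmetric part of $D$. In a Darboux basis, the choice $P=\binom{I}{D_a/2}$ gives the antisymmetric part $D_a$. We then choose $\Sigma$ to match the symmetric part of $D$.
\end{proof}

\subsection{Slow manifolds}\label{ss:slow}

The next lemma is a variant of classical results \cite[Chapter 6]{Hen}. We include a proof because we need two unrelated fast rates, as well as a positivity statement. Let $\Omega$ be a trap for $f$, and let $\Omega^+$ be a slightly larger trap, containing $\Omega$ in its interior. Let $Y=Y_1\times Y_2$ be a product of Banach spaces, with the maximum norm. On $\Omega^+\times\{\|y\|\le1\}$, consider
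\begin{equation}\label{fs}
z'=f(z)+F(z,y),\qquad y_j'=-\Lambda_jy_j+G_j(z,y),\quad j=1,2,
\end{equation}
where $F$ and $G_j$ are $C^1$, and $-\Lambda_j$ generates a $C^0$ semigroup with $\|e^{-t\Lambda_j}\|\le C_0e^{-\beta_jt}$. Set
$$\theta:=\|F\|_{C^1}+\max_j\frac{1+\|G_j\|_{C^1}}{\beta_j}.$$

\begin{lemma}\label{l:slow}
There are $c,C>0$, depending only on $f$, $\Omega$, $\Omega^+$ and $C_0$, such that the following holds if $\theta\le c$. There is a map $h$ with $\|h\|_{C^1}\le C\theta$ such that \eqref{fs} carries $(\Omega,\tilde f)$, where
$$\tilde f=f+F(\cdot,h),\quad J(z)=(z,h(z)),\quad\varkappa=1,\quad\mathcal U=\{z\in\Omega,\ \|y-h(z)\|<c\dist(z,\partial\Omega)\}.$$
Moreover, if a closed forward invariant set contains the graph of a continuous map $y^0:\Omega\to Y$ with $\|y^0\|\le c$, then it contains $J(\mathcal I(\tilde f))$.
\end{lemma}

\begin{proof}
Multiply $f$, $F$ and $G_j$ by a cut-off in $z$, supported in $\Omega^+$ and equal to $1$ near $\Omega$. Let $L\ge1$ bound the $C^1$ norm of the new $f+F$, and let $\varpi:=4L$. For given $z^0$, consider the equations
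$$z(t)=z^0-\int_t^0(f+F)\,\md s,\qquad y_j(t)=\int_{-\infty}^te^{-(t-s)\Lambda_j}G_j\,\md s\qquad(t\le0),$$
for continuous curves with $\|y\|\le1$. In the supremum norm with weight $e^{\varpi t}$, the right-hand sides have Lipschitz constants at most $1/4$ and $C\theta$. So there is a unique solution. The graph of $h(z^0):=y(0)$ is invariant, and both $\|h\|_\infty$ and the Lipschitz constant of $h$ are at most $C\theta$. The same bounds hold with the weight $e^{2\varpi t}$, so $h$ is $C^1$ by the usual argument with two weights \cite{VvG}.

A solution with $\|y(0)\|\le1/(2C_0)$ stays in $\{\|y\|<1\}$. Given $T>0$, compare it with the orbit $(z^T,h(z^T))$ such that $z^T(T)=z(T)$. Let $D$ be the supremum on $[0,T]$ of $e^{\varpi t}$ times their distance. We integrate the $z$-equation backward from $T$ and the $y$-equations forward from $0$. This gives $D\le\max\big(D/4,\ C_0\|y(0)-h(z(0))\|+C\theta D\big)$, whence
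\begin{equation}\label{shadow}
D\le2C_0\|y(0)-h(z(0))\| .
\end{equation}
Letting $T\to+\infty$ along a sequence for which $z^T(0)$ converges, we get \eqref{phase}. For data in $\mathcal U$ and small $c$, the limit orbit starts in $\Omega$, and the cut-off is never active.

Finally, let $\xi(\cdot)$ be an entire orbit of $\tilde f$ in $\Omega$. For the data $(z^0,y^0(z^0))$, the map $z^0\mapsto z^T(0)$ is continuous. By \eqref{shadow}, it is close to the identity, uniformly in $T$. Since $\xi(-T)$ stays away from $\partial\Omega$, Brouwer's theorem provides $z^0$ with $z^T(0)=\xi(-T)$. The cut-off is not active along the corresponding solution up to time $T$, and at that time the solution is within $Ce^{-\varpi T}$ of $J(\xi(0))$. We conclude by letting $T\to+\infty$.
\end{proof}

\subsection{The small mutation regime}\label{ss:semi}

Fix an admissible $\nu=\gamma\sum[\opt_i]$. We give the parameters $(c_0,\gamma,\opt_1,\dots,\opt_H)$ of $\A$ the values $(5,\gamma,\opt_1,\dots,\opt_H)+\mu\zeta$, where $\zeta$ lies in a large fixed ball. All the estimates below hold as $\mu\to0$, uniformly in $\zeta$. We set
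$$\e:=e^{-\vartheta/\mu},$$
and we write $P\lesssim Q$ if $P\le C\mu^{-C}Q$ for some constant $C$.

As in the theory of multiple wells \cite{HS,DS}, we isolate each peak by filling in the other wells. Let $\chi_l\in[0,1]$ be smooth, supported in a ball $B(\x_l,r_1)$, with $\chi_l=1$ near $\x_l$. The radius $r_1$ is small and independent of $\mu$. Let $\chi^k:=\sum_{l\ne k}\chi_l$. We denote by $E_k$ the principal eigenvalue of $\A+\chi^k$, and by $\psi_k=(\psi_{k,i})_i$ its positive $L^2$-normalised eigenvector. Define
$$\ell_k:=\gamma\sum_iN_i(\psi_k),\qquad M^\mu_{kl}:=\sum_i\|\psi_{k,i}\|_2^2\,\frac{N_i(\psi_l)}{\ell_l},\qquad W_{kl}:=\frac{\ell_k}{\ell_l}\langle\chi^l\psi_l,\psi_k\rangle\ge0 .$$
These quantities are continuous in $\zeta$. The number $W_{kl}$ is the mutational flux from the peak $l$ to the peak $k$.

\begin{lemma}\label{l:semi}
\begin{enumerate}
\item[(i)] $(E_k)_k=\mu(E^0+\mathcal D\zeta+o(1))$, where $E^0$ is fixed and $\mathcal D$ is linear and onto. If $E_k=o(\mu)$ for all $k$, then $\A$ has $4m$ eigenvalues that are $o(\mu)$, and the other ones exceed $2c\mu$, for some $c>0$.
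\item[(ii)] $\ell_k+\ell_k^{-1}\lesssim1$, the measure $\psi_{k,i}/\ell_k$ converges narrowly to $K_k(\opt_i)[\x_k]$, and $M^\mu\to M$.
\item[(iii)] The numbers $\|\chi^k\psi_k\|_X$, $W_{kl}$ and, for $k\ne l$, $\int\|\psi_k\|\,\|\psi_l\|$ are at most $\e^{20}$. If $k$ and $l$ are in different groups, then $W_{kl}\le\e^{40}$.
\item[(iv)] If $g$ is a generalist and $s$ is a specialist of its group, then $W_{gs}\ge\e^{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V_\zeta(\x)=V(\x)+O(\mu(1+\|\x\|))$ be the lowest eigenvalue of $\V(\x)$, with positive unit eigenvector $p(\x)$. By interlacing, the gap above it is at least $\gamma+O(\mu)$. Since $\V-\|\x\|^2I$ is affine in $\x$, $\nabla p$ is bounded. Write a vector function as $\phi=\varphi p+\phi^\perp$, with $\phi^\perp\cdot p=0$. Then $\|\nabla\varphi\|\le\|\nabla\phi\|+C\|\phi^\perp\|$, so that
\begin{equation}\label{BO}
\langle\A\phi,\phi\rangle\ge\int\Big(\frac{\mu^2\|\nabla\varphi\|^2}{2(1+\mu)}+V_\zeta\varphi^2+\frac\gamma2\|\phi^\perp\|^2\Big).
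\end{equation}
When $\phi^\perp=0$, we also have $\langle\A\phi,\phi\rangle=\int\big(\frac{\mu^2}2\|\nabla\varphi\|^2+(V_\zeta+O(\mu^2))\varphi^2\big)$. By the min-max principle, the low eigenvalues of $\A$ and of $\A+\chi^k$ agree up to $o(\mu)$ with those of the scalar operators with potentials $V_\zeta$ and $V_\zeta+\chi^k$.

We now use the harmonic approximation \cite{Sim}. Let $U\ge0$ be smooth and bounded away from $0$ at infinity, with finitely many zeros $\x_k$, all nondegenerate, and let $U_1$ be smooth and bounded. Then the $j$-th eigenvalue of $-\frac{\mu^2}2\Delta+U+\mu U_1$, divided by $\mu$, tends to the $j$-th eigenvalue of the direct sum of the operators $-\frac12\Delta+\frac12\x\cdot D^2U(\x_k)\x+U_1(\x_k)$.

Along a sequence $\zeta\to\zeta_0$, and for any $\eta>0$, $V_\zeta$ eventually lies between the two functions $(1\pm\eta)V+\mu(U_1\pm\eta)$. Here $U_1$ has compact support and coincides near the peaks with the derivative of $V$ with respect to the parameters in the direction $\zeta_0$. This proves (i), with $(\mathcal D\zeta_0)_k=U_1(\x_k)$. By \eqref{defV}, the derivative of $V(\x_k)$ with respect to $(\gamma,\opt_1,\dots,\opt_H)$ is that of $-R(\x_k)$ divided by $\int K_k^2\md\nu$. So $\mathcal D$ is onto by (A1).

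\smallskip
(ii)--(iii) We use Agmon's method \cite{Agm}. Fix $\eta\in(0,1)$ and let $\Phi:=(1-\eta)\min(d_V(\cdot,\x_k),T)$. Testing the equation of $\psi_k$ against $e^{2\Phi/\mu}\psi_k$ gives
$$\int\Big(V_\zeta+\chi^k-E_k-\frac12\|\nabla\Phi\|^2\Big)e^{2\Phi/\mu}\|\psi_k\|^2\le0 .$$
The bracket is at least $\eta V+\chi^k-C\mu(1+\|\x\|)$. For small $\mu$, it is bounded below by a positive constant outside any fixed neighbourhood of $\x_k$. Letting $T\to+\infty$, we get
\begin{equation}\label{agmon}
\big\|e^{(1-\eta)d_V(\cdot,\x_k)/\mu}\psi_k\big\|_2\le e^{\eta/\mu}\quad\text{for small }\mu .
\end{equation}
In particular, $\ell_k\le C$, and the integral of $(1+\|\x\|^2)\|\psi_k\|$ outside a neighbourhood of $\x_k$ is exponentially small. The heat kernel bound at time $1$ gives $1=\|\psi_k\|_2\le C\mu^{-n/2}\ell_k$. Now (iii) follows from \eqref{agmon}, the triangle inequality and the strict inequalities in (A2), provided that $\eta$ and $r_1$ are small.

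Integrating the $i$-th equation of $\psi_k$ over $\R^n$ gives $(5+\|\x_k-\opt_i\|^2)N_i(\psi_k)=(1+o(1))\ell_k$, which proves the narrow convergence. By \eqref{BO}, $\|\psi_k^\perp\|_2^2=O(\mu)$. Hence $\|\psi_{k,i}\|_2^2\to K_k(\opt_i)^2/\sum_jK_k(\opt_j)^2$, and $M^\mu\to M$.

\smallskip
(iv) Write $\psi=\psi_s$, with components $\psi_i$, and let $\Psi:=\sum_i\psi_i$. On compact sets, $\mu^2|\Delta\psi_i|\le C\Psi$ and $-\mu^2\Delta\psi_i+C\psi_i\ge\gamma\Psi$. On balls of radius $\mu$, the Harnack inequality for $\Psi$ and the gradient estimate give $\mu\|\nabla\psi_i\|\le C\Psi$. On the same balls, comparison with a paraboloid gives $\psi_i\ge\Psi/C$. The functions $U_i:=-\mu\log\psi_i$ are thus locally equi-Lipschitz, and they differ from each other by $O(\mu)$. By \eqref{agmon} and the normalisation, $U_i(\x_s)\to0$. Along subsequences, the $U_i$ therefore converge locally uniformly to a common limit $U$, with $U(\x_s)=0$. They satisfy
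$$\frac12\|\nabla U_i\|^2-\frac\mu2\Delta U_i=\frac{(\V\psi)_i}{\psi_i}+\chi^s-E_s .$$
The off-diagonal entries of $\V$ are negative, and $p_i^2\psi_j/\psi_i+p_j^2\psi_i/\psi_j\ge2p_ip_j$. Hence $\sum_ip_i^2(\V\psi)_i/\psi_i\le p\cdot\V p=V_\zeta$. Multiply the equations by $p_i^2$, sum them, and integrate against a nonnegative test function. By weak lower semicontinuity, $\|\nabla U\|^2\le2(V+\chi^s)$ almost everywhere. Consequently $U\le d_V(\x_s,\x_g)+Cr_1<24\vartheta$ on $B(\x_g,r_1)$, if $r_1$ is small. By (ii), $\int\chi_g\sum_i\psi_{g,i}\ge\ell_g/C$. Since $\langle\chi^s\psi_s,\psi_g\rangle\ge\langle\chi_g\psi_s,\psi_g\rangle$, (iv) follows.
\end{proof}

\paragraph{Tuning.} Let $\hat\rho_k(\zeta)$ be continuous functions with $\e^{19}\le\hat\rho_k\le C\e^{14}$. By Lemma~\ref{l:semi}(i) and Brouwer's theorem, the equations $E_k+\hat\rho_k=0$ have a solution $\zeta$ in the interior of our ball. From now on, $\zeta$ lies in the non-empty open set where
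\begin{equation}\label{tune}
|E_k+\hat\rho_k|<\e^{30}\quad\text{for all }k .
\end{equation}
In this set, $\lambda_H\le E_k<0$.

\paragraph{The equations for the abundances.} Let $\Pi$ be the spectral projector on the $4m$ lowest eigenvalues of $\A$. For $\phi\in X_+$, the sum of the components of $e^{-t\A}\phi$ is a subsolution of the equation $\partial_t=\frac{\mu^2}2\Delta+C-\frac12\|\x\|^2$. The solution of this equation with initial value $1$ is at most $\exp(Ct-\|\x\|^2\tanh(\mu t)/(2\mu))$. By duality, $e^{-t\A}$ is bounded on $X$ for $t\le1$, and $e^{-\A}$ is bounded from $L^2$ to $X$, uniformly in $\mu$. Thus $\Pi$ is uniformly bounded on $X$, and
\begin{equation}\label{gap}
\|e^{-t\A}(1-\Pi)\|_{X\to X}\le Ce^{-2c\mu t}.
\end{equation}
Let $e_k:=\Pi\psi_k$. Since $(\A-E_k)\psi_k=-\chi^k\psi_k$, \eqref{gap} gives $\|e_k-\psi_k\|_X\lesssim\e^{20}$. So the Gram matrix of the $e_k$ is the identity up to an error $\lesssim\e^{20}$, and the $e_k$ form a basis of the range of $\Pi$. Moreover,
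$$\langle\A e_l,e_k\rangle=E_l\langle\psi_l,e_k\rangle-\langle\chi^l\psi_l,e_k\rangle=E_l\,\mathbf 1_{k=l}-\langle\chi^l\psi_l,\psi_k\rangle+O(\e^{33}).$$
Write $\ug=\sum_kw_ke_k/\ell_k+\e^{26}v$ with $v\in\ker\Pi$, and project \eqref{sys}. We obtain
\begin{equation}\label{w}
\frac{\md w_k}{\md t}=w_k\big(\hat\rho_k-(M^\mu w)_k\big)+(Ww)_k+\mathcal E_k(w,v),\qquad\frac{\md v}{\md t}=-\A v+\mathcal G(w,v).
\end{equation}
Here $\mathcal G=-\e^{-26}(1-\Pi)(N_i(\ug)u_i)_i$. The error $\mathcal E_k$ is the sum of a linear form in $w$ of norm $\lesssim\e^{30}$, a quadratic form in $w$ of norm $\lesssim\e^{20}$, and a quadratic form in $(w,\e^{26}v)$ of norm $\lesssim1$ that vanishes for $v=0$. Therefore
\begin{equation}\label{err}
|\mathcal E|\lesssim\e^{40},\qquad\|\mathcal G\|_X\lesssim\e^2\qquad\text{for }\|w\|\le C\e^{14},\ \|v\|_X\le C .
\end{equation}
All the maps below are polynomials of degree at most two, so uniform bounds on balls imply $C^1$ bounds. Finally, if $0\le w_k\le C\e^{14}$, then
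\begin{equation}\label{pos}
\sum_kw_k\psi_k/\ell_k\in X_+\ \text{ has coordinates }(w,v)\text{ with }\|v\|_X\lesssim\e^8 .
\end{equation}

\subsection{Proofs of Theorem~\ref{th:four} and Proposition~\ref{p:red}}\label{ss:red}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Take $\nu$ from Proposition~\ref{p:neg}. For small $\sigma>0$, let $\rho_g:=M_{gg}$ and $\rho_s:=M_{sg}-\sigma\mathbf 1$. The system $z_k'=z_k(\rho_k-(Mz)_k)$ in $\R^4$ has the equilibria
$$z^g:=(1,0),\qquad z^s:=(0,\bar z),\quad\text{with }\bar z:=M_{ss}^{-1}\rho_s\text{ positive}.$$
The eigenvalues at $z^g$ are $-M_{gg}$ and $-\sigma$. At $z^s$, one eigenvalue is $S+\sigma M_{gs}M_{ss}^{-1}\mathbf 1<0$. The other ones are those of $-\diag(\bar z)M_{ss}$. They have negative real parts, because $M_{ss}+M_{ss}^T$ is positive definite. So both equilibria are hyperbolic sinks, and we choose small ellipsoids around them as traps.

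Take $\hat\rho=\e^{14}\rho$ in \eqref{tune}, set $w=\e^{14}z$, and use the time $\e^{14}t$. Then \eqref{w} takes the form \eqref{fs}, with the above field $f$ and the single fast variable $v$. By \eqref{gap} and \eqref{err}, we have $F\to0$, $\beta=2c\mu\e^{-14}$ and $\|G\|_{C^1}\lesssim\e^{-12}$. Lemma~\ref{l:slow} gives two exponentially stable stationary states, whose coordinates $(z,v)$ tend to $(z^g,0)$ and $(z^s,0)$. Each ellipsoid has interior points with positive coordinates. By \eqref{pos}, each state then attracts an element of $X_+$. It is thus nonnegative and non-zero, hence positive. The localisation of the two states follows from Lemma~\ref{l:semi}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:red}]
By approximation, we may assume that all $\kappa_j$ are positive. We choose the abundances of the specialists so that they produce the required fluxes. Let $\tau_j$ be the sum of $W_{g_js}$ over the specialists $s$ of the group $j$. Define $\bar w$ by $\bar w_{g_j}:=0$, and $\bar w_s:=\kappa_j\e^{38}/\tau_j$ for $s$ in the group $j$. By Lemma~\ref{l:semi}(iii)--(iv),
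$$\frac{\e^{18}}C\le\bar w_s\le C\e^{14},\qquad(W\bar w)_{g_j}=\kappa_j\e^{38}+O(\e^{54}),\qquad\varsigma_s:=\frac{(W\bar w)_s}{\bar w_s}=O(\e^{20}).$$
In \eqref{tune}, take $\hat\rho_{g_j}:=(M^\mu\bar w)_{g_j}+\e^{19}\rho_j$ and $\hat\rho_s:=(M^\mu\bar w)_s-\varsigma_s$. Introduce $z\in\R^m$ and $y\in(\R^3)^m$ by
$$w_g=\e^{19}z,\qquad w_s=\bar w_s-\e^{19}(M^\mu_{ss})^{-1}M^\mu_{sg}z+\e^{39/2}y,$$
and let primes denote derivatives with respect to the time $\e^{19}t$. For bounded $(z,y,v)$, we have $w-\bar w=O(\e^{19})$ and $W(w-\bar w)=O(\e^{39})$. After division by $\e^{38}$, the equations of the generalists become
$$z_j'=z_j\big(\rho_j-(S(\nu)z)_j\big)+\kappa_j+o(1).$$
For a specialist, \eqref{w} reads
\begin{align*}
\frac{\md w_s}{\md t}&=-\e^{39/2}w_s(M^\mu_{ss}y)_s-\varsigma_s(w_s-\bar w_s)+(W(w-\bar w))_s+\mathcal E_s\\
&=-\e^{39/2}\bar w_s(M^\mu_{ss}y)_s+O(\e^{77/2}).
\end{align*}
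Since $z'$ is bounded, we arrive at
$$y'=-\e^{-19}\diag(\bar w_s)M^\mu_{ss}\,y+O(\e^{-1/2}),\qquad v'=-\e^{-19}\A v+\e^{-19}\mathcal G .$$
Recall that $\bar w_s$ is constant on each group. Consider the linear part of the $y$-equation, and a group $j$ for which $\|y_j\|$ is maximal. By (A3) and Proposition~\ref{p:tri}(iii), $\|y_j\|$ decreases at the relative rate at least $\beta_1:=\e^{-19}\min\bar w_s/48\ge\e^{-1}/C$. For $v$, we have $\beta_2=2c\mu\e^{-19}$, while $\e^{-19}\|\mathcal G\|_{C^1}\lesssim\e^{-17}$. So $\theta\to0$, and Lemma~\ref{l:slow} applies.

The last statement of that lemma, together with \eqref{pos}, gives $J(\mathcal I(\tilde f))\subset X_+$. Also, $J$ does not vanish because $w\ne0$. Finally, by Lemma~\ref{l:semi}(ii), the map $\e^{-19}\Ng\circ J$ converges in $C^1$, up to additive constants, to the linear map
$$z\mapsto(K_k(\opt_i))_{i,k}\binom{z}{-M_{ss}^{-1}M_{sg}z}.$$
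This map is injective by (A1), so $\Ng\circ J$ is an embedding for small $\mu$.
\end{proof}

\subsection{Proofs of Proposition~\ref{p:closed} and Theorem~\ref{th:main}}\label{ss:end}

Both proofs use the following consequence of Lemma~\ref{l:slow}.

\begin{lemma}\label{l:trans}
Suppose that there are finite-dimensional systems \eqref{fs}, with $C_0=1$ and arbitrarily small $\theta$, for which $\Omega^+\times\{\|y\|\le1\}$ is a trap on which they are realisable. Then $(\Omega,f)$ is realisable.
\end{lemma}

\begin{proof}
System \eqref{sys} carries, through some embedding $J_1$, a perturbation of \eqref{fs} that is as small as we wish in $C^1$. This perturbation can be absorbed in $F$ and $G_j$. By Lemma~\ref{l:slow}, the perturbed system carries, through some $J_2$, a pair $(\Omega,\tilde f)$ with $\tilde f$ close to $f$. Take $J:=J_1\circ J_2$. The map $J_2$ sends entire orbits to entire orbits, so positivity is inherited, and $\Ng\circ J$ is an embedding. Lastly, $J_1$ is bi-Lipschitz and $J_2(\Omega)$ is interior to the product. Applying \eqref{phase} for $J_1$ and then for $J_2$ gives \eqref{phase} for $J$.
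\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
Closure under limits follows from the definition, and closure under positive multiples from a rescaling of $z$. Let $A$ be a realisable block matrix as in \eqref{schur}, with Schur complement $S$. Let $\Omega$ be a trap for \eqref{LV} with the data $(S,\rho,\kappa)$. Consider \eqref{LV} with the matrix $A$, the unknowns $(z,\hat z)$, the growth rates $(\rho+\Lambda A_{12}\mathbf 1,\Lambda A_{22}\mathbf 1)$ and the immigration rates $(\kappa,0)$. Set $\hat z=\Lambda\mathbf 1-A_{22}^{-1}A_{21}z+\Lambda^{-1/2}y$. As $\Lambda\to+\infty$,
$$z_j'=z_j(\rho_j-(Sz)_j)+\kappa_j+O(\Lambda^{-1/2}),\qquad y'=-\Lambda A_{22}y+O(\Lambda^{1/2}),$$
with errors in $C^1$. Since $A_{22}+A_{22}^T$ is positive definite, the product of $\Omega^+$ with the Euclidean unit ball is a trap for large $\Lambda$, and $\hat z$ is positive on it. Lemma~\ref{l:trans} shows that $S$ is realisable. The last assertion follows from Propositions~\ref{p:all} and~\ref{p:red}.
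\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Extend $f$ to a $C^1$ field on $\R^d$ that points strictly outward on $\partial(2B)$ and strictly inward on $\partial(3B)$. We claim that $(3B,f)$ is realisable. After a translation, $3B$ becomes a ball $\Omega$ with $\Omega^+\subset(0,+\infty)^d$.

Let $\sigma>0$ be small. The functions $\xi\mapsto(1+b\cdot\xi)^{-1}$ with $\|b\|<\sigma$ span a dense subspace of $C^1(\Omega^+)$, because their derivatives with respect to $b$ at $b=0$ give all monomials. So we can choose finitely many such $b_j$, and numbers $c_{ij}$, for which $\xi_i\sum_jc_{ij}(1+b_j\cdot\xi)^{-1}$ is within $\sigma$ of $f_i$ in $C^1(\Omega^+)$. The system
$$\xi_i'=\xi_i\sum_jc_{ij}z_j,\qquad z_j'=-\Lambda z_j(1+b_j\cdot\xi)+\Lambda$$
has the form \eqref{LV}. By Proposition~\ref{p:closed}, it is realisable on all its traps in the positive orthant. Set $z_j=(1+b_j\cdot\xi)^{-1}+\Lambda^{-1/2}y_j$, and use the maximum norm for $y$. Then
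$$\xi'=f(\xi)+O(\sigma)+O_\sigma(\Lambda^{-1/2}),\qquad y_j'=-\Lambda y_j-\Lambda(b_j\cdot\xi)y_j+O_\sigma(\Lambda^{1/2}),$$
with errors in $C^1$. For large $\Lambda$, the set $\Omega^+\times\{\|y\|\le1\}$ is a trap on which the $z_j$ are positive, and $\theta\le C\sigma$. The claim follows from Lemma~\ref{l:trans}.

If $\tilde f$ is close to $f$, then $2B$ is backward invariant and $3B$ is forward invariant. Hence $B\subset\mathcal I(\tilde f)$. Each element of $J(B)$ thus lies on an entire solution in $X_+\setminus\{0\}$, so it is a positive function. This gives (i) and (ii). If $f$ points strictly inward on $\partial B$, then so does $\tilde f$, and the trajectories starting close enough to $B$ lie in $B$ from time $1$ on. Property (iii) then follows from \eqref{phase}.
\end{proof}

\end{document}
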